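\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem*{proofofmain}{Proof of Theorem \ref{TheoremMain}}

\newcommand{\K}{\mathbb{K}}

\begin{document}

\title{A short proof of White's conjecture up to saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Laso\'{n} and Micha\l ek proved that the toric ideal of a matroid is the saturation of the ideal generated by its symmetric exchange binomials.

We give a short and self-contained proof of this theorem, with the same explicit exponent. It suffices to consider chordless cycles in the fundamental graph of a basis, and the relation attached to such a cycle reduces to a single symmetric exchange.
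\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a matroid of rank $r\geq 1$ on a finite set $E$, and let $\mathfrak{B}$ be its family of bases. Fix a field $\K$ and put $S_M:=\K[y_B:B\in\mathfrak{B}]$. The \emph{toric ideal} $I_M$ is the kernel of the $\K$-algebra homomorphism
$$\varphi_M:S_M\rightarrow\K[x_e:e\in E],\qquad y_B\mapsto\prod_{e\in B}x_e.$$

We write $B-f+e$ for $(B\setminus\{f\})\cup\{e\}$. Apart from the notion of closure, we need two standard facts about bases (see \cite{Ox}). The first concerns \emph{fundamental circuits}: if $B$ is a basis and $e\notin B$, then $B+e$ contains a unique circuit $C(e,B)$, and an element $f\in B$ lies in this circuit exactly when $B-f+e$ is a basis.

The second is the \emph{symmetric exchange property} of Brualdi \cite{Br}: given bases $A,B$ and $e\in A\setminus B$, one can find $f\in B\setminus A$ for which $A-e+f$ and $B-f+e$ are both bases. Every such exchange gives a binomial $y_Ay_B-y_{A-e+f}\,y_{B-f+e}$ of $I_M$. Let $J_M\subset I_M$ be the ideal generated by all these binomials.

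\begin{conjecture}[White 1980, \cite{Wh}]\label{ConjectureWhite}
The equality $J_M=I_M$ holds for every matroid $M$.
\end{conjecture}

The equality was established for graphic matroids by Blasiak \cite{Bl}, in rank at most $3$ by Kashiwabara \cite{Ka}, for sparse paving matroids by Bonin \cite{Bo}, and for strongly base orderable matroids by Laso\'{n} and Micha\l ek \cite{LaMi}. Further classes are treated in the recent preprints \cite{YuYu,Er}. In general, however, the conjecture is false: Larson \cite{Lar} found a binary counterexample of rank $9$.\smallskip

What does hold for all matroids is the main theorem of \cite{LaMi}. Let $\mathfrak{m}\subset S_M$ be the ideal generated by the variables. The \emph{saturation} $J_M:\mathfrak{m}^\infty$ consists of those $a\in S_M$ for which $a\mathfrak{m}^N\subset J_M$ for some $N$.

\begin{theorem}[Laso\'{n}, Micha\l ek, {\cite[Theorem 3]{LaMi}}]\label{TheoremMain}
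For every matroid $M$ we have $J_M:\mathfrak{m}^{\infty}=I_M$. Equivalently, $J_M$ and $I_M$ define the same projective scheme.
\end{theorem}

The purpose of this note is to give a simpler proof of Theorem \ref{TheoremMain}. The later works known to us quote it from \cite{LaMi}, and we are not aware of another proof. We also recover its quantitative form \cite[Claim 4]{LaMi}, which is an ingredient in Laso\'{n}'s proof \cite{La} that $J_M$ and $I_M$ agree above a degree depending only on the rank. The result of \cite{LaMi} on strongly base orderable matroids has a separate short proof, and we do not revisit it.\smallskip

We keep the two easy reductions of \cite{LaMi}. One fixes a basis $B$, passes to bases differing from $B$ in one element, and splits a relation among them into alternating cycles. The difficulty is the relation of a single cycle. In \cite{LaMi} it is obtained by contradiction, inside an induction over all binomials, by passing to a minor and running three interdependent lemmas on three doubly indexed families of sets \cite[Lemmas 8--10]{LaMi}. We replace all of this by a direct argument, Lemma \ref{LemmaCycle}. A cycle with a chord splits into two shorter cycles. For a cycle without chords we write down two bases, and one symmetric exchange gives the relation.

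Two classical ideas enter this argument. Splitting along a chord is the usual way to see that chordless cycles generate the toric ideal of a bipartite graph (see \cite{Vi,OhHi}). The fact that our two sets are bases is a special case of Krogdahl's unique matching lemma (\cite{Kr}, see also \cite[Chapter 39]{Sch}). We prove what we need of both. The new point is that together they settle the cycle relation at once.

\section{White's conjecture up to saturation}

\begin{proofofmain}
The ideal $I_M$ is prime, contains $J_M$ and contains no variable, so $J_M:\mathfrak{m}^\infty\subset I_M$. For the converse, recall that $I_M$ is spanned by differences of monomials with the same image under $\varphi_M$. As there are finitely many variables, it suffices to show that each such difference is multiplied into $J_M$ by a power of each variable. So we fix a basis $B$ and prove the following.

\begin{claim}\label{ClaimMain}
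Let $u=y_{A_1}\cdots y_{A_n}$ and $v=y_{D_1}\cdots y_{D_n}$ satisfy $\varphi_M(u)=\varphi_M(v)$, and put $d=\sum_i\lvert A_i\setminus B\rvert=\sum_i\lvert D_i\setminus B\rvert$. Then $y_B^{d-n}(u-v)\in J_M$. In particular $y_B^{(r-1)n}(u-v)\in J_M$.
\end{claim}

A negative exponent does no harm here, since for $d<n$ both $u$ and $v$ are divisible by $y_B^{n-d}$. The last assertion follows from the first because $d\leq rn$.

We write $\equiv$ for congruence modulo $J_M$. Let $G$ be the \emph{fundamental graph} of $B$. It is the bipartite graph with classes $B$ and $E\setminus B$ in which $f\in B$ is adjacent to $e\notin B$ when $B-f+e$ is a basis, that is, when $f\in C(e,B)$. To an edge $fe$ we attach the variable $z_{fe}:=y_{B-f+e}$, and to a multiset $P$ of edges the product $z_P$ of their variables.

The first lemma is \cite[Lemma 5]{LaMi}, with a record of which variables occur. The existence of the matching goes back to Brualdi \cite{Br}.

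\begin{lemma}\label{LemmaMatching}
For every basis $A$, the subgraph of $G$ induced on the symmetric difference $A\triangle B$ has a perfect matching $P$ such that $y_B^{\lvert A\setminus B\rvert-1}y_A\equiv z_P$.
\end{lemma}

\begin{proof}
We use induction on $\lvert A\setminus B\rvert$. If it is $0$ or $1$, then $P$ is empty or a single edge, and the two sides are equal. Otherwise choose $e\in A\setminus B$ and $f\in B\setminus A$ such that $A'=A-e+f$ and $B-f+e$ are bases. Then $y_By_A\equiv z_{fe}\,y_{A'}$ and $A'\triangle B=(A\triangle B)\setminus\{e,f\}$. Add the edge $fe$ to the matching obtained for $A'$.
\end{proof}

\begin{lemma}\label{LemmaCycle}
Let $f_1,e_1,\dots,f_k,e_k$ be the consecutive vertices of a cycle in $G$, where $k\geq 2$ and $f_i\in B$. Put $p_i=z_{f_ie_i}$ and $q_i=z_{f_{i+1}e_i}$, with $f_{k+1}=f_1$. Then
$$p_1\cdots p_k\equiv q_1\cdots q_k.$$
\end{lemma}

\begin{proof}
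We use induction on $k$. Suppose that the cycle has a chord. After rotating the indices, the chord is $f_1e_j$ with $1<j<k$. It splits the cycle into the two shorter cycles $f_1,e_1,\dots,f_j,e_j$ and $f_1,e_j,f_{j+1},\dots,f_k,e_k$. Applying the inductive assumption to the first and then to the second, we get
$$(p_1\cdots p_j)(p_{j+1}\cdots p_k)\equiv(q_1\cdots q_{j-1})\,z_{f_1e_j}\,(p_{j+1}\cdots p_k)\equiv(q_1\cdots q_{j-1})(q_j\cdots q_k).$$

Now suppose that there is no chord, which is always so for $k=2$. Consider the $r$-element sets
\begin{align*}
A&=(B\setminus\{f_2,\dots,f_k\})\cup\{e_1,\dots,e_{k-1}\},\\
A'&=(B\setminus\{f_2,\dots,f_k\})\cup\{e_2,\dots,e_k\}.
\end{align*}
As there is no chord, the circuit $C(e_i,B)$ meets $\{f_1,\dots,f_k\}$ exactly in $f_i$ and $f_{i+1}$. Hence $f_{i+1}$ lies in the closure of $A\cup\{f_i\}$ for each $i<k$. Since $f_1\in A$, the closure of $A$ contains successively $f_2,\dots,f_k$, and so all of $B$. Thus $A$ is a basis. Going around the cycle from $f_1$ in the other direction shows that $A'$ is a basis too.

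The sets $A\triangle B$ and $A'\triangle B$ induce in $G$ the paths $e_1,f_2,\dots,e_{k-1},f_k$ and $f_2,e_2,\dots,f_k,e_k$, respectively. A path has at most one perfect matching, so Lemma \ref{LemmaMatching} gives
$$y_B^{k-2}y_A\equiv q_1\cdots q_{k-1},\qquad y_B^{k-2}y_{A'}\equiv p_2\cdots p_k.$$
Finally, exchanging $e_1$ and $e_k$ turns the bases $A$ and $B-f_1+e_k$ into the bases $A'$ and $B-f_1+e_1$. This says that $y_Aq_k\equiv y_{A'}p_1$, and therefore
\[q_1\cdots q_k\equiv y_B^{k-2}y_Aq_k\equiv y_B^{k-2}y_{A'}p_1\equiv p_1\cdots p_k.\qedhere\]
\end{proof}

We can now prove Claim \ref{ClaimMain}. Applying Lemma \ref{LemmaMatching} to every factor of $u$ and $v$, we obtain multisets of edges $P$ and $Q$ with
$$y_B^{d-n}u\equiv z_P,\qquad y_B^{d-n}v\equiv z_Q.$$
The degree of a vertex $a\in E$ in $P$ is the number of indices $i$ with $a\in A_i\triangle B$, and likewise for $Q$ and the bases $D_i$. Since $a$ lies in as many $A_i$ as $D_i$, it has the same degree in $P$ and in $Q$.

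It remains to deduce that $z_P\equiv z_Q$. Removing common edges, we may assume that $P$ and $Q$ share none. Direct the edges of $P$ away from $B$ and those of $Q$ towards $B$. At every vertex the indegree equals the outdegree, so the arcs can be partitioned into directed cycles. None of these has length two, so each is a cycle of $G$ whose edges come alternately from $P$ and $Q$. Multiplying the congruences of Lemma \ref{LemmaCycle} over these cycles gives $z_P\equiv z_Q$. \hfill$\square$
\end{proofofmain}

\section{Remarks}

The proof of Lemma \ref{LemmaCycle} merges only $k-1$ of the $k$ variables on each side into one basis. Merging all of them would lead, from either side, to the same set $(B\setminus\{f_1,\dots,f_k\})\cup\{e_1,\dots,e_k\}$, but this set need not be a basis. For instance, let $M$ be the graphic matroid of a wheel and let $B$ be the set of spokes. Then $G$ is a single chordless cycle, and the set in question is the rim, which is a circuit. The bases $A$ and $A'$ are the two spanning paths that leave the hub along $f_1$ and then follow the rim.\smallskip

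The graph $G$ was used by Noji and Ogiwara \cite{NoOg} to study smoothness of torus orbit closures in Grassmannians. In geometric terms, the argument above computes the affine chart $y_B\neq 0$ of the scheme defined by $J_M$ from this graph.

\begin{remark}
The ring $S_M/(J_M+(y_B-1))$ is isomorphic to the edge ring $\K[t_ft_e:fe\text{ is an edge of }G]$.
\end{remark}

Indeed, the map $y_A\mapsto\prod_{a\in A\triangle B}t_a$ kills $J_M$ and $y_B-1$, and sends $z_{fe}$ to $t_ft_e$. By Lemma \ref{LemmaMatching} the quotient ring is spanned by the monomials $z_P$. By the last paragraph of the proof, two of them with the same image are equal in the quotient.

\begin{thebibliography}{99}

\bibitem{Bl} J. Blasiak, \emph{The toric ideal of a graphic matroid is generated by quadrics}, Combinatorica 28 (2008), 283--297.

\bibitem{Bo} J. Bonin, \emph{Basis-exchange properties of sparse paving matroids}, Adv. in Appl. Math. 50 (2013), 6--15.

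\bibitem{Br} R. A. Brualdi, \emph{Comments on bases in dependence structures}, Bull. Austral. Math. Soc. 1 (1969), 161--167.

\bibitem{Er} E. Ercan, \emph{White's conjecture, exchange defects and sharp Gr\"{o}bner bounds for matroids}, arXiv:2612.02473.

\bibitem{Ka} K. Kashiwabara, \emph{The toric ideal of a matroid of rank $3$ is generated by quadrics}, Electron. J. Combin. 17 (2010), R28.

\bibitem{Kr} S. Krogdahl, \emph{The dependence graph for bases in matroids}, Discrete Math. 19 (1977), 47--59.

\bibitem{Lar} M. Larson, \emph{Counterexamples to two conjectures about matroids}, arXiv:2607.02208.

\bibitem{La} M. Laso\'{n}, \emph{On the toric ideals of matroids of a fixed rank}, Selecta Math. (N.S.) 27 (2021); arXiv:1601.08199.

\bibitem{LaMi} M. Laso\'{n}, M. Micha\l ek, \emph{On the toric ideal of a matroid}, Adv. Math. 259 (2014), 1--12; arXiv:1302.5236.

\bibitem{NoOg} M. Noji, K. Ogiwara, \emph{The smooth torus orbit closures in the Grassmannians}, arXiv:1812.11472.

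\bibitem{OhHi} H. Ohsugi, T. Hibi, \emph{Koszul bipartite graphs}, Adv. in Appl. Math. 22 (1999), 25--28.

\bibitem{Ox} J. Oxley, \emph{Matroid Theory}, second edition, Oxford University Press, Oxford, 2011.

\bibitem{Sch} A. Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, Berlin, 2003.

\bibitem{Vi} R. H. Villarreal, \emph{Rees algebras of edge ideals}, Comm. Algebra 23 (1995), 3513--3524.

\bibitem{Wh} N. White, \emph{A unique exchange property for bases}, Linear Algebra Appl. 31 (1980), 81--91.

\bibitem{YuYu} Y.-C. Yu, C. H. Yuen, \emph{White's conjecture for paving matroids}, arXiv:2510.04163.

\end{thebibliography}

\end{document}
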